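# A Floquet Model with a Provable Thermal Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Floquet spin chain of Zhang, Khemani and Huse appears numerically to have a thermal phase. In one dimension, such phases have been established only at solvable points or in limits. We attach static random-matrix inclusions to this chain, with a finite mean number of qubits per spin and a size distribution that may decay as a stretched exponential. We prove that, under an explicit condition, the infinite chain almost surely has no local integral of motion and its time-averaged correlations decay as a power of time. In finite chains, typical eigenstates are locally at infinite temperature. The result holds for arbitrary longitudinal fields and on an open set of couplings. It covers every nonzero transverse field of the original model, with an inclusion density that can be taken to zero as the couplings approach self-duality.

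## I. Introduction

A many-body localized (MBL) system keeps a memory of its initial state in local integrals of motion, and a thermal system does not. Periodically driven chains are a natural setting for the transition between the two, since they need not conserve energy. Zhang, Khemani and Huse [1] introduced a disordered kicked Ising chain for this purpose. Exact diagonalization of short chains showed a localized regime for $\Gamma\lesssim0.3$, where $\Gamma$ sets the transverse field, and apparent thermalization to infinite temperature for larger $\Gamma$.

Rigorous progress since then has been mostly on the localized side. For Hamiltonian chains, MBL follows from an assumption on level statistics [2–4], and it holds unconditionally with heavy-tailed weak bonds [4]. On the thermal side, the kicked Ising chain is solvable at its self-dual point, as are other dual-unitary circuits [5]. These models are fine-tuned, and the perturbation theory around them is controlled only in special cases [6]. Random Floquet circuits are solvable when the local dimension tends to infinity at fixed time [7]. We know of no proof that a non-chiral one-dimensional Floquet system with static disorder and finite entropy density stays thermal at infinite size and time over an open set of couplings.

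The avalanche theory [8] suggests how such a phase arises: ergodic inclusions, modeled by random matrices, thermalize their surroundings and merge. This theory assumes that a thermalized region again behaves as a random matrix, and it has been tested numerically [9]. The obstacle to a proof is that a finite inclusion with fixed gates is not a true bath. Whatever it absorbs can come back.

In this paper we add such inclusions to the model of Ref. [1] and prove that they thermalize the infinite chain, with no assumption about the regions between them. We first show that an inclusion of $n$ qubits returns almost nothing for a time exponential in $n$, uniformly over all incoming operators. A multiscale argument then passes an operator from small inclusions to ever larger ones. The inclusions are an essential part of our model: we do not prove that the bare chain of Ref. [1] thermalizes.

## II. The Model

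Spins sit at sites $j\in\mathbb Z$. Inclusion $i\in\mathbb Z$ consists of $n_i$ qubits attached to the spin at $x_i$, where $x_0=0$ and $x_{i+1}=x_i+d_i$. The Floquet unitary is $U=DK$, with

$$
K=e^{-ib\sum_j\sigma^x_j},\qquad
D=e^{-i\sum_j(J\sigma^z_j\sigma^z_{j+1}+h_j\sigma^z_j)}\prod_i\left(P^+_{x_i}\otimes g_i^++P^-_{x_i}\otimes g_i^-\right). \tag{1}
$$

Here $P^\pm_x=(1\pm\sigma_x^z)/2$, and $g_i^\pm$ are unitaries on inclusion $i$ that are the same in every period. An inclusion is thus a matrix-valued longitudinal field. The fields $h_j$ are arbitrary, and are independent of the inclusions if they are random.

Without inclusions, and with $J=0.8$, $b=0.7236\,\Gamma$ and Gaussian $h_j$, Eq. (1) is the model of Ref. [1] up to conjugation by half a kick. We measure the distance from self-duality by

$$
\kappa=\kappa_b+\kappa_J,\qquad \kappa_b=2\big|\ln|\tan b|\big|,\qquad \kappa_J=2\big|\ln|\tan J|\big| .
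$$

For that model $\kappa\simeq0.31$ at $\Gamma=1$ and $\kappa\simeq3.1$ at $\Gamma=0.3$, and $\kappa$ is finite for every $0<\Gamma\le1$.

The pairs of integers $(n_i,d_i)$ are independent and identically distributed, with

$$
n_i\ge\ell,\qquad d_i\ge\sqrt{n_i},\qquad \mathbb E\,e^{d_i/\bar d}\le2 .
$$

The parameter $\ell$ is a minimum size and $\bar d$ is a spacing scale. We describe the tail of the size distribution by

$$
\ell_k=2^k\ell,\qquad \mu_k=\mathbb P(n_i\ge\ell_k),\qquad S=\sum_{k\ge0}\frac{\ln(1/\mu_{k+1})}{\ell_k}.
$$

Given the sizes, the pairs $(g_i^+,g_i^-)$ are independent. Each is a pair of independent Haar unitaries, conditioned on a property that excludes nearly decoupled degrees of freedom inside the inclusion. Let $w=g^+g^{-\dagger}$ and $w'=g^{+\dagger}g^-$, and let $\mathrm{Ad}$ denote conjugation on traceless matrices. We require

$$
\left\|A\otimes\mathrm{Ad}_w+A'\otimes\mathrm{Ad}_{w'}+\mathrm{h.c.}\right\|\le\tfrac72\qquad\text{for all }A,A'\in U(4). \tag{2}
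$$

This conditioning removes a vanishing fraction of samples. Bordenave and Collins [10] prove that the norm of any fixed matrix-coefficient polynomial in $\mathrm{Ad}_{g^\pm}$ and their inverses converges almost surely, as the dimension grows, to its norm in the regular representation of the free group. The words $w$ and $w'$ do not commute, so they generate a free subgroup of rank two. By Fell absorption and Kesten's theorem [11], the limit in (2) is $2\sqrt3<7/2$. A finite net handles all $A,A'$ at once. Hence (2) has probability at least $1/2$ for all $n$ above an absolute constant $n_*$.

## III. Diagnostics of the Thermal Phase

We use the infinite-temperature inner product $\langle u,v\rangle=\mathrm{tr}(u^\dagger v)$, where $\mathrm{tr}$ is the normalized trace. Pauli strings form an orthonormal basis, and an "operator" is any square-summable combination of them. Write $u(m)=U^{-m}uU^m$.

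Let $\mathcal P_r$ project onto the strings whose rightmost non-identity factor lies on a spin or inclusion at a site with $|j|\le r$. The chain of size $L$ keeps the sites $|j|\le L$, and $L=\infty$ is allowed.

**Theorem.** *There is an absolute constant $c>0$ with the following property. Suppose that*

$$
(1+\kappa\bar d)\left(S+\frac1\ell\right)+\frac{\ln\bar d}{\ell}\le c, \tag{3}
$$

*and set $\alpha=[160(1+\kappa\bar d)]^{-2}$. For almost every realization of the inclusions there is a $t_0<\infty$ such that, whenever $t_*=\min(t,L)\ge t_0$, every operator $u$ obeys*

$$
\frac1t\sum_{m=0}^{t-1}\big\|\mathcal P_{t_*^{\alpha}}\,u(m)\big\|^2\le t_*^{-\alpha}\,\|u\|^2 . \tag{4}
$$

The operator $u$ may depend on the disorder. The proof, in Secs. IV–VI, gives $c=\min(1/8000,\,1/n_*)$. We first describe the consequences.

### A. Integrals of motion

Suppose that $u(1)=e^{i\omega}u$ on the infinite chain. Letting $t\to\infty$ in (4) gives $\mathcal P_ru=0$ for every $r$, so $u$ is a multiple of the identity. There is therefore no local integral of motion, however slowly its square-summable tails decay, and no persistent local oscillation.

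### B. Correlation functions

If $O'$ is local and traceless, then $O'=\mathcal P_rO'$ for large $r$. On the infinite chain, Eq. (4) then gives, for large $t$,

$$
\frac1t\sum_{m<t}|\langle O',O(m)\rangle|^2\le t^{-\alpha}\|O\|^2\|O'\|^2 .
$$

Equation (4) also shows that, at most times up to $t$, a traceless operator has almost no weight on strings inside $|j|\le t^\alpha$. This excludes a logarithmic light cone.

### C. Eigenstates

On a finite chain, let $\bar O$ be the infinite-time average of a fixed traceless local operator $O$. Apply (4) to $u=\bar O$ and use $\|\bar O\|^2=\langle O,\mathcal P_{L^\alpha}\bar O\rangle$. For large $L$ and any eigenbasis $\{|E\rangle\}$ of $U$, this gives

$$
\frac1{\dim\mathcal H}\sum_E|\langle E|O|E\rangle|^2\le\|\bar O\|^2\le L^{-\alpha}\|O\|^2 .
$$

Almost all eigenstates thus have infinite-temperature values of $O$. For $O=\sigma_j^z$, the quantity $\|\bar O\|^2$ is the contribution of spin $j$ to the late-time imbalance, averaged over initial product states in the $\sigma^z$ basis.

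### D. Density of inclusions

As an example, take $n=\lceil\ell(1+X)^{1/\beta}\rceil$, where $X$ is a standard exponential variable and $1/2\le\beta<1$. Take $d=\max(d_*,\lceil\sqrt n\,\rceil)$ with $d_*\ge\sqrt\ell$. The sizes then have a stretched-exponential tail, $S\le C_\beta/\ell$, and $\bar d=20d_*$ is admissible. Condition (3) holds once

$$
\ell\ge C'_\beta\,(1+\kappa d_*+\ln d_*).
$$

With the smallest such $\ell$ and large $d_*$, the number of inclusion qubits per spin is at most $C''_\beta[\kappa+(1+\ln d_*)/d_*]$.

A density of order $\kappa$ therefore suffices. This has the form predicted by the avalanche theory, in which $n$ qubits thermalize a length of order $n/\kappa$. For a fixed inclusion law, (3) holds with strict inequality on an open set of couplings $(b,J)$.

## IV. Operator Spreading Between Inclusions

As in studies of operator spreading [12], we sort Pauli strings by their right endpoint. We place each inclusion just after the spin to which it is attached, and define the following projections on operator space.

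- $\zeta_j$ selects strings that end with $\sigma_j^z$.
- $\varphi_j$ selects strings that end with $\sigma_j^x$ or $\sigma_j^y$.
- $\iota_x^0$, $\iota_x^z$ and $\iota_x^\perp$ select strings that end in the inclusion at $x$ and whose factor on spin $x$ is, respectively, the identity, $\sigma^z$, or one of $\sigma^{x},\sigma^{y}$. They vanish if there is no inclusion at $x$.
- $F_x$ takes the normalized partial trace over everything after spin $x$, including the inclusion at $x$.

We write $\Pi_{xy}=F_y-F_x$.

Let $\mathcal Du=D^\dagger uD$ and $\mathcal Ku=K^\dagger uK$. Define the half-step trajectory by $u_0=u$, $u_{2m+1}=\mathcal Du_{2m}$ and $u_{2m+2}=\mathcal Ku_{2m+1}$, for all integers $m$. For a time scale $\theta\ge2\bar d$, the *weight* of a projection $P$ is

$$
W(P)=\sum_{\nu\in\mathbb Z}e^{-|\nu|/\theta}\|Pu_\nu\|^2 .
$$

All inequalities between weights below hold for every $u$. Set $\kappa'=\kappa+1/\bar d$.

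**Lemma 1.** *For consecutive inclusions at $x$ and $y=x+d$,*

$$
W(\varphi_x)+W(\Pi_{xy})\le200\,d\,e^{2\kappa'd}\,W(\varphi_y).
$$

*Proof.* We treat the kick, the Ising bond and the inclusion in turn.

*Kick.* Consider the component $A\otimes\sigma_j^z+B\otimes\sigma_j^y$ of an operator, with $A$ and $B$ supported before spin $j$. A kick rotates $(A,B)$ by the angle $2b$ and applies the same unitary map to both. Denoting the result by $(A',B')$, we have

$$
|\sin2b|\,\|A\|\le\|B'\|+|\cos2b|\,\|B\|.
$$

The same holds with primed and unprimed quantities exchanged. Since $(1+|\cos2b|)^2/\sin^22b=e^{\kappa_b}$, squaring and adding gives

$$
\|A\|^2+\|A'\|^2\le e^{\kappa_b}\left(\|B\|^2+\|B'\|^2\right).
$$

The argument also applies when $A$ and $B$ act nontrivially on the inclusion at $j$. Summing over kicks,

$$
W(\zeta_j)\le e^{\kappa_b+1/\theta}W(\varphi_j),\qquad W(\iota_j^z)\le e^{\kappa_b+1/\theta}W(\iota_j^\perp). \tag{5}
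$$

*Ising bond.* Consider the component $A+B\sigma^z_{j+1}$, where $A$ and $B$ are supported before spin $j+1$ and anticommute with $\sigma_j^z$. Such operators form an invariant subspace of $\mathcal D$. The bond $(j,j+1)$ maps

$$
B\mapsto\cos2J\,B+i\sin2J\,\sigma_j^zA ,
$$

and the remaining gates preserve the norms of $A$ and $B$. The same two inequalities as for the kick give

$$
W(\varphi_j)+W(\iota_j^\perp)\le e^{\kappa_J+1/\theta}W(\zeta_{j+1}). \tag{6}
$$

*Inclusion.* The range of $\iota_x^0+\iota_x^z$ is invariant under $\mathcal D$. Write an element as $Q+Z\sigma_x^z$ and its image as $Q'+Z'\sigma_x^z$. Then

$$
V_\pm^\dagger(Q\pm Z)V_\pm=Q'\pm Z',\qquad V_\pm=D_<\,e^{\mp iJ\sigma^z_{x-1}}\otimes g^\pm,
$$

where $D_<$ collects the gates of $D$ that lie entirely before spin $x$.

Subtracting the two equations shows that conjugation by $V_+V_-^\dagger=e^{-2iJ\sigma^z_{x-1}}\otimes w$ changes $Q$ by at most $2\|Z\|+2\|Z'\|$. Likewise, conjugation by $V_+^\dagger V_-=e^{2iJ\sigma^z_{x-1}}\otimes w'$ changes $Q'$ by at most the same amount.

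A kick maps the range of $\iota^0_x$ unitarily onto itself and does not act on the inclusion. Thus $Q=\iota_x^0u_{2m}$ is nearly invariant under two maps of the form $a=A\otimes\mathrm{Ad}_w$ and $a'=A'\otimes\mathrm{Ad}_{w'}$, where $A$ and $A'$ act on the operator space of spin $x-1$. The first comes from the following $\mathcal D$ layer and the second from the preceding one. By (2),

$$
\tfrac12\|Q\|^2\le\|(a-1)Q\|^2+\|(a'-1)Q\|^2\le8\sum_{\nu=2m-2}^{2m+1}\|\iota_x^zu_\nu\|^2 .
$$

Since $\|\iota_x^0u_{2m-1}\|=\|Q\|$, summing over $m$ gives

$$
W(\iota_x^0)\le64e^{2/\theta}W(\iota_x^z)\le175\,W(\iota^z_x).
$$

Finally, (5) and (6) give $W(\varphi_j)+W(\iota_j^\perp)\le e^{\kappa'}W(\varphi_{j+1})$. Each of the $2d+3$ pieces of $\varphi_x+\Pi_{xy}$ other than $\iota_x^0$ therefore has weight at most $e^{2\kappa'd}W(\varphi_y)$. Adding all the pieces proves the lemma. ∎

For a conserved operator of the bare chain, letting $\theta\to\infty$ in (5) and (6) shows that the weight can fall by at most a factor $e^{\kappa}$ per site. Thus $\kappa$ bounds the inverse localization length of the model of Ref. [1]. Used alone, these bounds lose a factor exponential in the distance. The inclusions remove this loss.

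## V. Inclusions as Baths

Fix inclusions at $x<y$, not necessarily consecutive, and put $\Pi^\circ=\Pi_{xy}-\varphi_y$. An endpoint that enters the interval at $x$ and first returns after $r$ further periods, without having left through $y$, is described by the *return map*

$$
R_r=\varphi_x\mathcal D\,(\Pi^\circ\mathcal K\,\Pi^\circ\mathcal D)^r\varphi_x .
$$

We call the pair $(x,y)$ *$T$-absorbing* if $\|R_r\|\le T^{-2}$ for all $0\le r<T$. Here $\|R_r\|$ is the norm of $R_r$ as a map on operator space.

### A. Flux balance

**Lemma 2.** *Let $T\ge100$ and $\theta\ge T^2$. If $(x,y)$ is $T$-absorbing and $W(\Pi_{xy})\le\sqrt T\,W(\varphi_y)$, then*

$$
W(\varphi_x)\le(1+3/\sqrt T)\,W(\varphi_y).
$$

*Proof.* The map $\mathcal K$ commutes with each $F_j$, and $\mathcal D$ commutes with each $F_j-\varphi_j$. Hence $\mathcal D$ is unitary on the range of $\varphi_x+\Pi^\circ$, and $\mathcal K$ is unitary on the range of $\Pi^\circ+\varphi_y$. The interval is a lossless scatterer with two ports.

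Take a window of $T$ periods starting at $\nu=2m$. Let $\mathbf a$ and $\mathbf a'$ be the sequences of components $\varphi_xu_\nu$ just before and just after the $\mathcal D$ layers. Let $\mathbf b$ and $\mathbf b'$ be the sequences $\varphi_yu_\nu$ just before and just after the kicks. The map

$$
(\Pi^\circ u_{2m},\mathbf a,\mathbf b)\mapsto(\Pi^\circ u_{2m+2T},\mathbf a',\mathbf b')
$$

is unitary. Its block from $\mathbf a$ to $\mathbf a'$ is convolution with $R_r$, so it has norm at most $1/T$. Applying this to the map and to its inverse,

$$
\|\mathbf a'\|\le\frac{\|\mathbf a\|}T+\sqrt{\|\Pi^\circ u_{2m}\|^2+\|\mathbf b\|^2},\qquad
\|\mathbf a\|\le\frac{\|\mathbf a'\|}T+\sqrt{\|\Pi^\circ u_{2m+2T}\|^2+\|\mathbf b'\|^2}.
$$

The triangle inequality in $\mathbb R^2$ then gives

$$
(1-1/T)^2\left(\|\mathbf a\|^2+\|\mathbf a'\|^2\right)\le\|\mathbf b\|^2+\|\mathbf b'\|^2+\|\Pi^\circ u_{2m}\|^2+\|\Pi^\circ u_{2m+2T}\|^2 .
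$$

Multiply by $e^{-2|m|/\theta}$ and sum over $m$. Each instant at either port belongs to exactly $T$ windows, so

$$
W(\varphi_x)\le\frac{e^{4T/\theta}}{(1-1/T)^2}\left[W(\varphi_y)+\frac2TW(\Pi_{xy})\right].
$$

The hypotheses now give the stated bound. ∎

### B. Return amplitudes

Large random baths are known to be approximately Markovian in other senses [13]. We need a bound that holds for all incoming operators at once. We obtain it from the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [14].

**Lemma 3.** *Fix all sizes and positions, and all gates except $g^\pm$ at $x$. Suppose that $y-x\le T$ and that the inclusion at $x$ has dimension $N\ge2^{35}T^{26}$. Then $(x,y)$ is $T$-absorbing with probability at least $1-e^{-T}$.*

*Proof.* Fix $r<T$ and write $R=R_r$. We first take $g^\pm$ to be unconditioned Haar unitaries.

*Reduction to a finite matrix.* The projections in $R$ act trivially on everything before spin $x$. Gates on the left that lie outside the backward light cone of spin $x$ can therefore be commuted to the end of the product, where they do not affect the norm. Gates beyond spin $y$ act trivially. Only the sites in $[x-T,y]$ remain.

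Since $n_i\le d_i^2$, the inclusions in $[x-T,x)$ contain at most $T^2$ qubits, and so do those in $(x,y)$. The input and output of $R$ are trivial on the inclusion at $x$. We may thus regard $R$ as a matrix of dimension $M\le4^{5T^2}$.

Each $\mathcal D$ multiplies the operator on this inclusion by $g^{\sigma\dagger}$ on the left and $g^{\sigma'}$ on the right, where $\sigma$ and $\sigma'$ are the row and column indices of spin $x$. In $\Pi^\circ=(F_y-\varphi_y)-F_x$, the first term does not act on the inclusion and the second takes its normalized trace. The entries of $R$ are therefore polynomials in normalized traces of words in $g^\pm$, with coefficients independent of $N$. Each monomial has at most $T$ traces, $T$ letters $g$ and $T$ letters $g^\dagger$.

The input lies in the range of $\varphi_x$, so $\sigma\neq\sigma'$ in the first step. The first word to be traced has the form

$$
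g^{\sigma_a\dagger}\cdots g^{\sigma_1\dagger}\,g^{\sigma_1'}\cdots g^{\sigma_a'},\qquad\sigma_1\ne\sigma_1' ,
$$

which is reduced. Hence *every monomial contains the trace of a nontrivial word*. The same formulas define $R$ for every integer $N$, and always $\|R\|\le1$, since $R$ is a product of contractions.

*A polynomial in $1/N$.* Let $p=5T^2$, $q=2pT$ and

$$
f(N)=M^{-1}\,\mathbb E\,\mathrm{Tr}(R^\dagger R)^p\in[0,1].
$$

We use two standard facts.

1. For $N\ge q$, Haar integrals of degree at most $q$ are given by Weingarten functions. The function of degree $n$ is a linear combination, with constant coefficients, of $\prod_{(i,j)\in\lambda}(N+j-i)^{-1}$ over partitions $\lambda$ of $n$ [15].
2. The unnormalized trace of a fixed nontrivial word in independent Haar unitaries has bounded moments of every order as $N\to\infty$ [16].

By the first fact, $f$ is a rational function whose denominator divides $N^{q}\prod_{|a|<q}(N+a)^q$. Since $f$ is bounded,

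$$
f(N)=\frac{h(1/N)}{\prod_{a=1}^{q-1}(1-a^2/N^2)^q}\qquad(N\ge q),
$$

where $h$ is a real polynomial of degree at most $\Delta=2q^2$ and $|h(1/N)|\le1$. By the second fact, $f(N)=O(N^{-2p})$ at fixed coefficients. So $h$ vanishes to order $2p$ at zero.

*Markov's polynomial inequality.* On the interval $[0,\delta]$, with $\delta=1/(2\Delta^2)$, this inequality states that $\|h'\|_\infty\le(2\Delta^2/\delta)\|h\|_\infty$. Every point of the interval is within $\delta^2/2$ of some $1/N\le\delta$. Hence $\|h\|_\infty\le1+\|h\|_\infty/2$, that is, $\|h\|_\infty\le2$.

Applying the inequality $2p$ times and using Taylor's formula gives $|h(z)|\le(4\Delta^4z)^{2p}$ on $[0,\delta]$. For $N\ge1/\delta$ the denominator of $f$ is at least $1/2$, so

$$
f(N)\le2\,(64q^8/N)^{2p}.
$$

With $q=10T^3$, the assumption on $N$ gives $N\ge1/\delta$ and $64q^8T^2/N\le1/4$. Therefore

$$
\mathbb P(\|R\|>T^{-2})\le MT^{4p}f(N)\le2\cdot4^{-5T^2}.
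$$

A union bound over $r$ costs a factor $T$, and conditioning on (2) costs at most a factor $2$. The result is less than $e^{-T}$. ∎

## VI. Multiscale Analysis

### A. Cells

Call an inclusion a *$k$-marker* if $n_i\ge\ell_k$. A *$k$-cell* is the interval between two consecutive $k$-markers. Put

$$
T_k=\lfloor2^{\ell_k/30}\rfloor .
$$

Condition (3) implies $\ell\ge8000$. Hence $\ln T_k\ge\ell_k/50$, and every $k$-marker meets the dimension requirement of Lemma 3 with $T=T_k$.

To each $k$-cell $(x,y)$ we assign numbers $\Lambda,G\ge1$ such that, for $\theta\ge\max(T_k^2,2\bar d)$,

$$
W(\varphi_x)+W(\Pi_{xy})\le\Lambda\,W(\varphi_y),\qquad W(\varphi_x)\le G\,W(\varphi_y). \tag{7}
$$

The rules are as follows.

- For a $0$-cell, $\Lambda=200\,d\,e^{2\kappa'd}$, by Lemma 1.
- A $k$-cell is *good* if $\Lambda\le\sqrt{T_k}$ and it is $T_k$-absorbing. In that case $G=1+3/\sqrt{T_k}$, by Lemma 2. Otherwise $G=\Lambda$.
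- A $(k+1)$-cell consists of $k$-cells $1,\dots,m$, numbered from left to right. Chaining (7) along them gives

$$
\Lambda=\sum_{a=1}^m\Lambda_a\prod_{a'>a}G_{a'} . \tag{8}
$$

By induction, $\Lambda$ is at least the length of the cell. Good cells have $G$ close to one, so their values of $\Lambda$ essentially add, like resistances in series.

The numbers of different cells are not independent, because return maps depend on gates far to the left. They do not, however, depend on the gates or the precise size of the cell's right marker, or on anything beyond it. We can therefore reveal the inclusions from left to right. Let $\mathbb E_k$ denote the expectation for a $k$-cell, conditioned on all earlier inclusions and on its left end being a $k$-marker. All bounds below are uniform in the earlier inclusions.

### B. Moments

Define $\pi_k=\mu_{k+1}/\mu_k$ and

$$
s_0=\frac1{4(1+\kappa\bar d)},\qquad\lambda_k=\frac{2\cdot4^k\,(200\bar d)^{s_0}}{\mu_k},\qquad s_{k+1}=s_k-\frac{2\ln\lambda_{k+1}}{\ln T_k}.
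$$

Note that $\lambda_{k+1}=4\lambda_k/\pi_k$. Using $\ln T_k\ge\ell_k/50$ and then (3),

$$
\sum_{k\ge0}(s_k-s_{k+1})\le100\left[S+\frac{10+2s_0\ln\bar d}{\ell}\right]\le\frac{s_0}2 .
$$

Thus $s_k\ge s:=s_0/2$ for all $k$. The terms of this series tend to zero, so $\lambda_k=T_k^{o(1)}$.

**Lemma 4.** *For every $k$, $\ \mathbb E_k\Lambda^{s_k}\le\lambda_k$.*

*Proof.* For $k=0$ we have $2\kappa's_0=1/(2\bar d)$ and $d^{s_0}\le\bar d^{\,s_0}e^{d/(2\bar d)}$. The claim follows from $\mathbb Ee^{d/\bar d}\le2$.

Assume the claim for $k$, and write $T=T_k$ and $\eta=s_{k+1}$. A cell with $\Lambda\le\sqrt T$ has length at most $T$. By Lemma 3, the probability that $\Lambda\le\sqrt T$ and the cell is not absorbing is at most $e^{-T}$. Separating this event, the good cells and the cells with $\Lambda>\sqrt T$, we find

$$
\mathbb E_kG^\eta\le1+\frac3{\sqrt T}+\sqrt T\,e^{-T}+\lambda_kT^{-(s_k-\eta)/2}.
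$$

The last term equals $\lambda_k/\lambda_{k+1}=\pi_k/4$. Also $s_k-\eta\le1/2$, so $\sqrt T\ge\lambda_{k+1}^2\ge16/\pi_k$. Therefore

$$
\mathbb E_kG^\eta\le1+\pi_k/2 . \tag{9}
$$

Now consider a $(k+1)$-cell. Since $\eta\le1$, Eq. (8) gives

$$
\Lambda^\eta\le\sum_a\Lambda_a^\eta\prod_{a'>a}G_{a'}^\eta .
$$

After each subcell, the next $k$-marker ends the cell with probability $\pi_k$, independently of the past. By (9) and $G\ge1$, the expectation of $G^\eta$ for the next subcell, restricted to the event that the cell continues, is at most $1-\pi_k/2$. The conditional expectation of the product over $a'>a$ is thus at most

$$
\sum_{r\ge0}(1-\pi_k/2)^r\pi_k=2 .
$$

The left marker of the first subcell is conditioned on an event of probability $\pi_k$, so $\mathbb E_{k+1}\Lambda_1^\eta\le\lambda_k/\pi_k$. For $a\ge2$,

$$
\mathbb E_{k+1}\left[\mathbf 1_{a\le m}\Lambda_a^\eta\right]\le(1-\pi_k)^{a-2}\lambda_k ,
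$$

and these terms sum to at most $\lambda_k/\pi_k$. Altogether $\mathbb E_{k+1}\Lambda^\eta\le4\lambda_k/\pi_k=\lambda_{k+1}$. ∎

### C. Proof of the theorem

For each $k$ put $T=T_k$, $I=\lfloor T^{s/4}\rfloor$ and $I'=\lfloor I^{s/16}\rfloor$. Consider three events.

1. Every $k$-cell whose left marker has index $|i|\le I$ is good.
2. Every $k$-cell whose left marker has index $|i|\le2I'$ has $\Lambda\le I^{1/4}$.
3. Every $I'$ consecutive indices in $[-2I',I]$ include a $k$-marker.

By Lemmas 3 and 4, and by independence of the sizes, their failure probabilities for large $k$ are at most

$$
3I\left(\lambda_kT^{-s/2}+e^{-T}\right),\qquad5I'\lambda_kI^{-s/4},\qquad3I\,e^{-\mu_kI'}.
$$

Since $1/\mu_k\le\lambda_k=T^{o(1)}$, all three are summable in $k$. By the Borel–Cantelli lemma, the events almost surely hold for all large $k$.

Fix such a $k$ and take $\theta\ge T^2$. The sites $|j|<I'$ are covered by at most $4I'$ cells lying between the indices $-2I'$ and $2I'$. Let $y$ be the position of any $k$-marker with index in $(2I',I]$. Between any covering cell and $y$, the product of the factors $G$ is at most $(1+3/\sqrt T)^{3I}\le2$. Equation (7) then gives

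$$
W(\mathcal P_{I'-1})\le8I'I^{1/4}\,W(\varphi_y).
$$

There are at least $I/(2I')$ choices of $y$. Their projections $\varphi_y$ are mutually orthogonal, so their weights sum to at most $3\theta\|u\|^2$. Averaging over $y$, we obtain for large $k$

$$
W(\mathcal P_{I'-1})\le48\,I'^2I^{-3/4}\,\theta\,\|u\|^2\le I^{-1/2}\,\theta\,\|u\|^2 . \tag{10}
$$

This argument uses only gates between $x_{-2I'}-T$ and $x_I$. By the law of large numbers these lie in $[-T^2,T^2]$ for large $k$. So (10) also holds in every chain with $L\ge T^2$.

Given $t$ and $L$, take $\theta=t$ and the largest $k$ with $T_k^2\le t_*$. Since $T_{k+1}\le T_k^3$, we have $T_k\ge t_*^{1/6}$. The exponent in the theorem is $\alpha=s^2/400$, so for large $t_*$

$$
I'-1\ge t_*^\alpha,\qquad e^2I^{-1/2}\le t_*^{-\alpha}.
$$

Finally, $\sum_{m<t}\|\mathcal P_ru(m)\|^2\le e^2W(\mathcal P_r)$, and (4) follows from (10). ∎

## VII. Conclusion

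We have shown that static inclusions of finite mean size give the Floquet chain of Ref. [1] a thermal phase at infinite size and infinite time. The proof requires neither self-duality nor noise in time, and it makes no assumption on level statistics or eigenstate thermalization. It establishes a version of the mechanism by which ergodic inclusions cooperate to destroy localization, at a density proportional to a bound on the inverse localization length.

Several questions remain. Our argument needs inclusions of unbounded size, and $S<\infty$ narrowly excludes exponential tails, so it does not show that a single inclusion starts an avalanche. It controls square-summable operators and time-averaged correlations, but not extensive conserved charges or level statistics. The constants are far from optimal. Finally, we have not proved localization at small $\Gamma$ with dilute inclusions. Together with the present theorem, that would establish a transition in this model.
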